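\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Sharp continuity criteria and Harnack inequalities for local minimizers of non-uniformly elliptic functionals with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider local minimizers of $\int\varPhi(x,|\nabla u|)\,dx$ and solutions of the related equations, where $\varPhi$ has $(p,q)$-growth and
\[
\Big(\fint_{B_r(x_0)}\varPhi\big(x,\tfrac vr\big)^{s}dx\Big)^{\frac1s}
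\Big(\fint_{B_r(x_0)}\varPhi\big(x,\tfrac vr\big)^{-t}dx\Big)^{\frac1t}\le\Lambda(r),\qquad r\le v\le\lambda(r).
\]
For $\sigma=\frac1s+\frac1t<\frac p{n-1}$ we prove Harnack inequalities with the constant $e^{C\NN(\Lambda)}$, where $\NN(\Lambda)=[\Lambda(p+\log\Lambda)^{-\sigma}]^{1/(p-\sigma)}$. We also prove continuity at $x_0$ if $\int_0\lambda(r)e^{-C\NN(\Lambda(r))}\frac{dr}r=\infty$. Explicit examples show that the range of $\sigma$, the function $\NN$ including its logarithm, and the integral criterion are optimal up to the value of $C$. We obtain the optimal continuity criterion for the corresponding De Giorgi classes as well, and the optimal Harnack constant for quasi-minimizers of weighted $p$-energies.
\end{abstract}

\section{Introduction and main results}

Three integrands illustrate the problem:
\[
\varPhi_1(x,v)=v^p+a(x)v^q,\qquad \varPhi_2(x,v)=v^{p(x)},\qquad \varPhi_3(x,v)=a(x)v^p .
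\]
Let $B_r=B_r(x_0)\subset\mathbb R^n$, $n\ge2$. If $a\ge0$ and $\osc_{B_r}a\le(r/\lambda(r))^{q-p}$, the values of $\varPhi_1(\cdot,v/r)$ on $B_r$ are comparable as long as $v\le\lambda(r)$. If $\osc_{B_r}p(\cdot)\le\log\Lambda(r)/\log\frac1r$, the values of $\varPhi_2(\cdot,v/r)$, $r\le v\le1$, are comparable up to the factor $\Lambda(r)$. For a degenerate weight in $\varPhi_3$ only integral means can be compared.

Savchenko, Skrypnik and Yevgenieva \cite{SSY} introduced one condition that covers all three situations. Let $\varPhi(x,v)$ be measurable in $x$ and positive for $v>0$, with $\varPhi(x,0)=0$. Assume throughout that
\begin{itemize}
\item[$(\varPhi)$] for some $1<p\le q$ and all $w\ge v>0$,\quad $(w/v)^p\le\varPhi(x,w)/\varPhi(x,v)\le(w/v)^q$.
\end{itemize}
Fix $s\in(1,\infty]$ and $t\in(\frac1{p-1},\infty]$, and put
\[
\sigma:=\frac1s+\frac1t,\qquad
\Lambda_\varPhi(r,v):=\Big(\fint_{B_r}\varPhi(x,v)^sdx\Big)^{\frac1s}\Big(\fint_{B_r}\varPhi(x,v)^{-t}dx\Big)^{\frac1t}.
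\]
For measurable functions $0<\lambda(r)\le1\le\Lambda(r)$ the condition reads
\begin{itemize}
\item[$(\varPhi^\lambda_\Lambda)$] $\Lambda_\varPhi(r,v/r)\le\Lambda(r)$ whenever $0<r<R$ and $r\le v\le\lambda(r)$.
\end{itemize}
It involves only balls centred at $x_0$. We shall not need the further assumption of \cite{SSY},
\begin{itemize}
\item[$(\varPhi_0)$] $\varPhi(\cdot,1)$ is bounded away from zero and infinity.
\end{itemize}

For $\sigma<p/n$, Theorem 1.1 of \cite{SSY} gives the continuity at $x_0$ of bounded functions in the De Giorgi class, provided that
\begin{equation}\label{old}
\int_0 e^{C\Lambda(r)^{\beta_1}}\frac{dr}{\lambda(r)}<\infty,\qquad
\int_0\lambda(r)e^{-C\Lambda(r)^{\beta_1}}\frac{dr}r=\infty .
\end{equation}
The proof there yields $\beta_1=\frac1{p-1-1/t}\big(1+\frac{np}{p-n\sigma}\big)$. Theorem 1.4 of \cite{SSY} states Harnack inequalities for solutions of monotone equations, with a constant $\exp(C\Lambda^C)$. Our purpose is to find the sharp form of both theorems.

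Let $W^{1,\varPhi}$ consist of the $u\in W^{1,1}$ with $\int\varPhi(x,|\nabla u|)dx<\infty$. Test functions are the compactly supported elements of $W^{1,\varPhi}$. Put $\varphi(x,v)=\varPhi(x,v)/v$ and fix $c\ge1$. We call $u\in W^{1,\varPhi}(B_R)$ a \emph{quasi-minimizer} if
\begin{equation}\label{qm}
\int_{\{\eta\ne0\}}\varPhi(x,|\nabla u|)\,dx\le c\int_{\{\eta\ne0\}}\varPhi(x,|\nabla(u+\eta)|)\,dx
\end{equation}
for all test functions $\eta$, and a local minimizer if this holds with $c=1$. By a \emph{solution} we mean either a local minimizer or a weak solution of
\begin{equation}\label{eq}
\Div\mathbf A(x,\nabla u)=0,\qquad \mathbf A(x,\xi)\cdot\xi\ge c^{-1}\varPhi(x,|\xi|),\quad|\mathbf A(x,\xi)|\le c\,\varphi(x,|\xi|).
\end{equation}
The field $\mathbf A$ need not be monotone. Quasi-superminimizers and super-solutions are defined in the usual way, with $\eta\ge0$. Finally, $u\in W^{1,\varPhi}(B_R)$ belongs to $DG_\varPhi(B_R)$ if
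\begin{equation}\label{dg}
\int_{B_\rho}\varPhi(x,|\nabla(u-k)_\pm|)\,dx\le c\int_{B_r}\varPhi\Big(x,\frac{(u-k)_\pm}{r-\rho}\Big)dx,\qquad 0<\rho<r\le R,\ k\in\mathbb R .
\end{equation}

The data are $n,p,q,s,t,c$. The constants $C$ and $\gamma$, and those implicit in $\asymp$, depend only on the data. Suprema, infima and oscillations are essential ones. We distinguish three cases, each with its own increasing function $\NN$.
\begin{itemize}
\item[(I)] $u$ is a solution and $\sigma<\frac p{n-1}$. Here
\[\NN(\Lambda)=\big[\Lambda\,(p+\log\Lambda)^{-\sigma}\big]^{\frac1{p-\sigma}}.\]
\item[(II)] $p=q$, $u$ is a quasi-minimizer and $\sigma<\frac p{n-1}$. Here $\NN(\Lambda)=\Lambda^{1/p}$.
\item[(III)] Either $u$ is a quasi-minimizer and $\sigma<\frac p{n-1}$, or $u\in DG_\varPhi(B_R)$ and $\sigma<\frac pn$. Here
\[\NN(\Lambda)=\big[\Lambda\,(p+\log\Lambda)^{-1/t}\big]^{\frac1{p-1-1/t}}.\]
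\end{itemize}

\begin{theorem}\label{T1}
Let $(\varPhi)$ and $(\varPhi^\lambda_\Lambda)$ hold and let $u$ be bounded. In each of the cases {\rm(I)--(III)} there is $C>0$, depending only on the data, such that $u$ is continuous at $x_0$ if
\begin{equation}\label{crit}
\int_0\lambda(r)\exp\big(-C\NN(\Lambda(r))\big)\frac{dr}r=\infty .
\end{equation}
\end{theorem}

Thus the first condition in \eqref{old} can be dropped. For $s=t=\infty$, the exponent $\beta_1=\frac{n+1}{p-1}$ is replaced by $\frac1{p-1}$ for De Giorgi classes and by $\frac1p$ for solutions.

\begin{theorem}\label{T2}
In case {\rm(I)} or {\rm(II)}, let $u\ge0$ in $B_r$, let $k\ge r$, and let $\Lambda_\varPhi(r,v/r)\le\Lambda$ for $r\le v\le k$. There are $C,\theta>0$, depending only on the data, such that
\begin{equation}\label{wh}
\Big(\fint_{B_{3r/4}}\min\{u,k\}^\theta dx\Big)^{\frac1\theta}\le e^{C\NN(\Lambda)}\Big(\inf_{B_{3r/4}}u+r\Big).
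\end{equation}
This inequality also holds for super-solutions in case {\rm(I)} and for quasi-superminimizers in case {\rm(II)}. If the solution or quasi-minimizer satisfies $u\le M$, where $M\ge k$, then
\begin{equation}\label{h}
\sup_{B_{r/2}}u\le\frac Mk\,\Lambda_1^C\,e^{C\NN(\Lambda)}\Big(\inf_{B_{r/2}}u+r\Big),\qquad
\Lambda_1:=\sup_{r\le v\le M}\Lambda_\varPhi\big(r,\tfrac vr\big)\le\Big(\frac Mk\Big)^{q-p}\Lambda .
\end{equation}
In particular, for $k=M$ the Harnack constant is $e^{C\NN(\Lambda)}$.
\end{theorem}

The setting of \cite{SSY} corresponds to $k=\lambda(r)M$. The next two theorems show that these results are sharp.

\begin{theorem}\label{T3}
{\rm(a)} Let $p<\min\{n,q\}$ and let $\NN$ be the function of case {\rm(I)} or {\rm(III)}. Let $\lambda$ be non-decreasing, let $\Lambda$ be non-increasing, and suppose that
\[
\int_0\lambda(r)\exp\big(-\NN(\Lambda(r))\big)\frac{dr}r<\infty .
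\]
Then, on some ball $B_R$, there are $\varPhi$ satisfying $(\varPhi_0)$, $(\varPhi)$, $(\varPhi^\lambda_{\gamma\Lambda})$ and a bounded function $u$ that is discontinuous at $x_0$. In case {\rm(I)} $u$ is a solution, and in case {\rm(III)} $u\in DG_\varPhi(B_R)$. The constants $\gamma$ and $c$ depend only on $n,p,q,s,t$.

{\rm(b)} Let $p>1$ and $\sigma\ge\frac p{n-1}$. Then there are $\varPhi(x,v)=a(x)v^p$, satisfying $(\varPhi^\lambda_\Lambda)$ with $\lambda\equiv1$ and constant $\Lambda$, and a bounded solution that is discontinuous at $x_0$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\NN$ be the function of case {\rm(I)} if $p<q$, and of case {\rm(II)} if $p=q$. For every large $\Lambda$ there are a ball $B_r$, an integrand satisfying $(\varPhi)$ and $\sup_{v>0}\Lambda_\varPhi(r,v)\le\Lambda$, and a local minimizer $u$ with $r\le u\le1$, such that
\[
\sup_{B_{r/2}}u\ge e^{\NN(\Lambda)/\gamma}\inf_{B_{r/2}}u .
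\]
If $p<q$, then $(\varPhi_0)$ holds uniformly in $\Lambda$.
\end{theorem}

Since $\NN(\gamma\Lambda)\asymp\NN(\Lambda)$, Theorem \ref{T3}(a) leaves only the value of $C$ in \eqref{crit} undetermined. Theorem \ref{T3}(b) also shows that \eqref{wh} and \eqref{h} fail for $\sigma\ge\frac p{n-1}$, because either would imply continuity. Some particular cases follow.

$\bullet$ Let $\varPhi=v^{p(x)}$ with $p(x_0)>1$ and $\osc_{B_r}p(\cdot)\le L\log\log\log\frac1r\big/\log\frac1r$. Bounded solutions are continuous at $x_0$ if $L<p(x_0)$. Condition \eqref{old} gives this for $L<\frac{p(x_0)-1}{n+1}$.

$\bullet$ Let $p<\min\{n,q\}$, $0<\sigma<\frac p{n-1}$, $\lambda\equiv1$ and $\Lambda(r)=(\log\log\frac1r)^L$. Condition $(\varPhi^\lambda_\Lambda)$ guarantees the continuity of bounded solutions if and only if $L\le p-\sigma$.

$\bullet$ Let $p<\min\{n,q\}$, let $\sigma<\frac p{n-1}$, let $\Lambda$ be a large constant, and let $\lambda$ be non-decreasing. Then continuity of bounded solutions is guaranteed if and only if $\int_0\lambda(r)\frac{dr}r=\infty$.

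\begin{remark}
The factor $\Lambda_1^C$ in \eqref{h} is present in \cite[(1.12)]{SSY}. It is absent from \cite[(1.18)]{SSY}, whose proof is left to the reader there. Remark \ref{R} shows that it cannot be omitted.
\end{remark}

\begin{remark}
We prove no Harnack inequality in case {\rm(III)}. So Theorems 1.2 and 1.3 of \cite{SSY}, which treat De Giorgi classes under conditions at every centre, are not superseded. In case {\rm(III)} the optimality of $\NN$ is proved for the class \eqref{dg} only, and that of the bound $\sigma<p/n$ is not claimed. The solutions in Theorem \ref{T3} minimize convex integrands that are comparable to $\varPhi(x,|\xi|)$ but not radial in $\xi$. The weight in part {\rm(b)} does not satisfy $(\varPhi_0)$.
\end{remark}

We turn to earlier work. For linear equations, Trudinger \cite{Tr} proved Harnack's inequality when $\sigma<2/n$. Bella and Sch\"affner \cite{BS1} reached $\sigma<2/(n-1)$, and in \cite{BS2} they proved local boundedness for the weighted $p$-Laplacian when $\sigma<p/(n-1)$. The constant $e^{C\sqrt\Lambda}$ of Bombieri and Giusti \cite{BG} was extended to Trudinger's range in \cite{AADKM}. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} extended it to the full range and constructed unbounded solutions at the endpoint. Both papers work under a more general coarse ellipticity condition. Guerra \cite{Gu} constructed discontinuous solutions of linear equations in dimension $n\ge3$ whose ellipticity ratio grows like $(\log\log\frac1{|x|})^2$. The papers \cite{AAKT,Gu} are the closest to ours, and both concern linear equations.

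For non-standard growth, see \cite{BCM,HHT} under logarithmic conditions and \cite{AK,HSSV,SSY} under non-logarithmic ones. The results of \cite{ABD,TN} concern particular integrands under Muckenhoupt-type conditions and are of a different kind. Harnack's inequality for quasi-minimizers goes back to DiBenedetto and Trudinger \cite{DT}, whose covering argument needs control on all small balls. Bj\"orn and Marola \cite{BM} adapted Moser's method to quasi-minimizers, but completed it only for minimizers.

Our proof estimates truncations of $\log u$ on windows of length about $N=\NN(\Lambda)$. The passage from $n$ to $n-1$ uses the idea of \cite{BS1}: the gradient of the cut-off function is placed on well-chosen spheres. The new difficulty is that the weight $\varPhi(x,v)/v^p$ changes with $v$. We show that one weight serves for both the upper and the lower energy bound while $u$ varies by a factor $N$. A window therefore meets about $N/\log N$ weights, and the balance
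\[
N^p\asymp\Lambda\,(N/\log N)^\sigma
\]
determines $\NN$ in case (I). In case (II) we prove a logarithmic Caccioppoli inequality for quasi-superminimizers. It comes from averaging truncations, a device familiar from self-improvement arguments such as \cite{KZ}.

Section 2 contains the integral estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and the examples are constructed in Section 4.

\section{Auxiliary material and integral estimates}

Let $x_0=0$. Replacing $u(x)$ by $u(rx)/r$ and $\varPhi(x,v)$ by $\varPhi(rx,v)$, we work in $B_1$. In this section we assume that, for some $K\ge1$,
\begin{equation}\label{norm}
\Lambda_\varPhi(1,v)\le\Lambda\qquad\text{for }1\le v\le K.
\end{equation}
Put $N=e+\NN(\Lambda)$ and $J=N/\log N$. Then $\log N\asymp p+\log\Lambda$, and therefore
\begin{equation}\label{NL}
\Lambda\asymp N^pJ^{-\sigma}\ \text{ in (I)},\qquad\Lambda\asymp N^p\ \text{ in (II)},\qquad\Lambda\asymp N^{p-1}J^{-1/t}\ \text{ in (III)}.
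\end{equation}
Define $m>1$ and $l\ge m$ by $\frac pm=1+\frac1t$ and $\frac pl=1-\frac1s$. For any weight $a$, H\"older's inequality gives
\begin{equation}\label{hol}
\|f\|_{L^m(E)}^p\le\|1/a\|_{L^t(E)}\int_Ea|f|^pdx .
\end{equation}
Distinguishing $b\le\epsilon\zeta g$ from $b>\epsilon\zeta g$, we obtain
\begin{equation}\label{young}
\varphi(x,g)\,b\,\zeta^{q-1}\le\epsilon\,\varPhi(x,g)\zeta^q+\epsilon^{1-q}\varPhi(x,b),\qquad g,b\ge0,\quad\epsilon,\zeta\in(0,1].
\end{equation}
By \eqref{young} with $\zeta=1$, solutions are quasi-minimizers and super-solutions are quasi-superminimizers, with a constant depending on the data.

We call $u$ \emph{admissible} if it is a super-solution in case (I), a quasi-superminimizer in case (II) or (III), or a member of $DG_\varPhi(B_1)$ in the second alternative of (III). Adding a constant preserves admissibility.

\subsection{Auxiliary lemma}

Since $\frac1m-\frac1l=\frac\sigma p<\frac1{n-1}$, we can fix $\chi\in(1,2]$ with
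\[
\frac1m-\frac1{\chi l}<\frac1{n-1},\qquad\frac1m-\frac1{\chi m}<\frac1n .
\]
For the class $DG_\varPhi$ we have $\sigma<p/n$, and we also require $\frac1m-\frac1{\chi l}<\frac1n$.

\begin{lemma}\label{L1}
Let $\frac12\le\rho<\rho+\delta\le1$, $j\ge0$ and $T_1,\dots,T_j\in W^{1,m}(B_{\rho+\delta})$. There are a set $G\subset B_{\rho+\delta}$ and a Lipschitz function $0\le\zeta\le1$, compactly supported in $B_{\rho+\delta}$, such that $\zeta=1$ on $B_\rho$, $|\nabla\zeta|\le4\delta^{-1}\one_G$, and for every $i$
\begin{equation}\label{sph}
|G\cap\{T_i=1\}|^{\frac1l}+|B_{\rho+\delta}\cap\{T_i=1\}|^{\frac1m}\le\gamma\,(j/\delta)^2\,\|T_i\|^\chi_{W^{1,m}(B_{\rho+\delta})}.
\end{equation}
For the class $DG_\varPhi$ we can, and always do, take $G=B_{\rho+\delta}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $r\in(\rho,\rho+\delta/2)$ for which
\[
\|T_i\|^m_{W^{1,m}(\partial B_r)}\le\frac{4j}\delta\|T_i\|^m_{W^{1,m}(B_{\rho+\delta})}\qquad\text{for all }i.
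\]
By Fubini's theorem and Chebyshev's inequality, $|I|\ge\delta/4$. Put $G=\{|x|\in I\}$ and $\zeta(x)=|I\cap(|x|,1)|/|I|$. The embedding $W^{1,m}(\partial B_r)\subset L^{\chi l}(\partial B_r)$, followed by integration over $r\in I$, bounds the first term in \eqref{sph}. The embedding $W^{1,m}\subset L^{\chi m}$ on the ball bounds the second. For $DG_\varPhi$ use $W^{1,m}\subset L^{\chi l}$ on the ball.
\end{proof}

\subsection{Local energy estimates}

In this subsection $\rho,\delta,\zeta,G$ are as in Lemma \ref{L1}.

\begin{lemma}\label{L2}
If $u$ is admissible, $u\ge0$ in $B_{\rho+\delta}$ and $k>0$, then
\begin{equation}\label{cac}
\int_{B_\rho\cap\{u<k\}}\varPhi(x,|\nabla u|)\,dx\le\gamma\delta^{-q}\,\|\varPhi(\cdot,k)\|_{L^s(B_1)}\,|G\cap\{u<k\}|^{\frac pl}.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{qm} with $\eta=(k\zeta-u)_+\one_{B_{\rho+\delta}}$, or use \eqref{dg}. Either bounds the left-hand side by $\gamma\delta^{-q}\int_{G\cap\{u<k\}}\varPhi(x,k)dx$. Now apply H\"older's inequality.
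\end{proof}

For $v\in[1,K]$ let $i$ be the integer with $N^{i-1}\le v<N^i$, and set
\[
\bar v=\min\{N^i,K\},\qquad b(x,v)=\frac{\varPhi(x,\bar v)}{\bar v^{\,p}},\qquad\beta(v)=\|b(\cdot,v)\|_{L^s(B_1)}.
\]
The function $\beta$ is non-decreasing. Since $v\le\bar v\le Nv$, condition $(\varPhi)$ gives
\begin{equation}\label{two}
\varPhi(x,v)\le b(x,v)v^p,\qquad\varPhi(x,g)\ge b(x,v)g^p\quad\text{for }g\ge Nv .
\end{equation}
Given $u\ge1$, put $w=\log u$ and, on $\{u\le K\}$,
\[
a(x)=b(x,u(x))/\beta(u(x)).
\]
Let $E\subset\{u\le K\}$ be a set on which $w$ ranges over an interval of length at most $3AN$, where $A\ge1$. Then $E$ splits into at most $5AJ$ pieces on each of which $\bar u$ is constant. On each piece $\|a\|_{L^s}\le1$ and, by \eqref{norm}, $\|1/a\|_{L^t}\le\gamma\Lambda$. Hence
\begin{equation}\label{count}
\|a\|_{L^s(E)}\le\gamma(AJ)^{\frac1s},\qquad\|1/a\|_{L^t(E)}\le\gamma\Lambda(AJ)^{\frac1t}.
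\end{equation}
In case (II), $b$ does not depend on $v$, and \eqref{count} holds with $1$ in place of $AJ$.

\begin{lemma}\label{L3}
Let $u\ge1$ be admissible, let $0\le\ell'<\ell\le\log K$, and put
\[
\mathcal I=\int_{B_\rho\cap\{\ell'<w<\ell\}\cap\{|\nabla w|\ge N\}}a|\nabla w|^pdx .
\]
There is $\alpha>0$, depending only on the data, such that
\begin{align}
\mathcal I&\le\gamma\delta^{-q}\int_{G\cap\{w<\ell\}}a\min\{1,e^{\alpha(w-\ell')}\}\,dx&&\text{in cases {\rm(I)} and {\rm(II)}},\label{log}\\
\mathcal I&\le\gamma\delta^{-q}(1+\ell-\ell')\,|G\cap\{w<\ell\}|^{\frac pl}&&\text{in case {\rm(III)}}.\label{log3}
\end{align}
\end{lemma}

\begin{proof}
Write $g=|\nabla u|$ and $f(v)=\min\{1,(ve^{-\ell'})^\alpha\}$. Then $f(y)\le(y/v)^\alpha f(v)$ for $y\ge v$.

\emph{Case} (I). Take $\alpha=\frac{p-1}2$ and
\[
h(v)=\int_v^{e^\ell}\frac{f(y)\,dy}{y^p\beta(y)}\quad(1\le v\le e^\ell),\qquad h(v)=0\quad(v\ge e^\ell).
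\]
This function is Lipschitz and non-increasing, and $h(v)\le v|h'(v)|/\alpha$. Put $b_1=|h'(u)|\zeta^q$ and $b_2=qh(u)\zeta^{q-1}|\nabla\zeta|$. We claim that
\begin{equation}\label{EL}
\int b_1\varPhi(x,g)\,dx\le\gamma\int b_2\,\varphi(x,g)\,dx .
\end{equation}
For a weak super-solution, test with $h(u)\zeta^q$. For a super-minimizer, compare $u$ with $u+\epsilon h(u)\zeta^q$. For small $\epsilon$ the gradient of this function has modulus at most $g+\epsilon(b_2-b_1g)$. By $(\varPhi)$, the quotients
\[
\epsilon^{-1}\big[\varPhi(x,g+\epsilon(b_2-b_1g))-\varPhi(x,g)\big]
\]
are bounded above by $q\varPhi(x,g+b_2)\in L^1$. Their upper limit as $\epsilon\downarrow0$ is at most $qb_2\varphi(x,g)-pb_1\varPhi(x,g)$. Fatou's lemma gives \eqref{EL}.

From \eqref{EL}, the bound on $h$, and \eqref{young} with $b=u|\nabla\zeta|$, we obtain
\[
\int_{B_\rho}\varPhi(x,g)|h'(u)|\,dx\le\gamma\delta^{-q}\int_G\varPhi(x,u)|h'(u)|\,dx .
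\]
By \eqref{two} this implies \eqref{log}.

\emph{Case} (II). Here $\varPhi(x,v)$ is a constant multiple of $a(x)v^p$. Fix an integer $L\ge2$ with $c\,4^pL^{1-p}\le\frac14$, and put
\[
\alpha=\frac1L,\qquad\eta=\zeta^2,\qquad k_i=2^{-i}e^\ell,\qquad\mathcal E_i=k_i^{-p}\int_{\{u<k_i\eta\}}ag^pdx\quad(i\ge0).
\]
Only finitely many $\mathcal E_i$ are non-zero. Compare $u$ with
\[
\max\Big\{u,\ \frac1L\sum_{j=1}^L\min\{2^ju,k_i\eta\}\Big\}.
\]
This function exceeds $u$ exactly on $\{u<k_i\eta\}$. There the modulus of its gradient is at most
\[
\frac gL\sum_{j=1}^L2^j\one_{\{u<k_{i+j}\eta\}}+k_i|\nabla\eta|\one_{\{u\ge k_{i+L}\eta\}}.
\]
The sum is at most twice its largest term. With $S_i=\{k_{i+L}\eta\le u<k_i\eta\}$, inequality \eqref{qm} therefore yields
\[
\mathcal E_i\le c\,4^pL^{-p}\sum_{j=1}^L\mathcal E_{i+j}+c\,2^p\int_{S_i}a|\nabla\eta|^pdx .
\]
Multiply by $f(k_i)$ and sum over $i\ge0$. Since $f(k_i)\le2f(k_{i+j})$ for $j\le L$, the first term on the right is absorbed. Each point lies in at most $L$ of the sets $S_i$. On $S_i$ we have $w<\ell$ and
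\[
f(k_i)|\nabla\eta|^p\le2f(u)\eta^{-\alpha}|\nabla\eta|^p\le\gamma f(u)|\nabla\zeta|^p.
\]
Hence $\sum_if(k_i)\mathcal E_i$ is bounded by the right-hand side of \eqref{log}. Considering the layers $\{k_{i+1}\le u<k_i\}$, we see that this sum is at least $2^{-p}\mathcal I$.

\emph{Case} (III). Let $k=e^{\ell-i}$, where $i$ is an integer with $0\le i<\ell-\ell'$. On $\{k/e\le u<k\}$ we have $\|\varPhi(\cdot,k)\|_{L^s(B_1)}\le e^qu^p\beta(u)$. If also $|\nabla w|\ge N$, then \eqref{two} gives
\[
a|\nabla w|^p\le e^q\,\varPhi(x,g)\big/\|\varPhi(\cdot,k)\|_{L^s(B_1)}.
\]
Apply \eqref{cac} and sum over $i$.
\end{proof}

\subsection{Expansion of positivity}

\begin{lemma}\label{L4}
There are $A\ge1$ and $\theta>0$, depending only on the data, such that the following holds for every admissible $u\ge0$ and every $k\in[1,K]$.
\begin{itemize}
\item[\rm(i)] If $|B_{3/4}\cap\{u\ge k\}|\ge\frac12|B_{3/4}|$, then $k\le e^{3AN}\big(\inf_{B_{3/4}}u+1\big)$.
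\item[\rm(ii)] In cases {\rm(I)} and {\rm(II)}, if $|B_{3/4}\cap\{u\le k\}|\ge\frac12|B_{3/4}|$, then
\[
|B_{3/4}\cap\{u>v\}|\le\gamma\,(ke^{2AN}/v)^{2\theta},\qquad0<v\le K .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may assume that $k_0:=ke^{-3AN}\ge1$, and we put
\[
w=\log(u+k_0),\quad\ell_0=\log k,\quad h_j=\frac{AN}{(j+1)^2},\quad\ell_{j+1}=\ell_j-h_j,\quad T_j=\min\Big\{1,\frac{(\ell_j-w)_+}{h_j}\Big\}.
\]
In (ii) we put
\[
w=\log(u+k),\quad\ell_0=\log2k,\quad h_j=A+\frac{AN}{(j+1)^2},\quad\ell_{j+1}=\ell_j+h_j,\quad T_j=\min\Big\{1,\frac{(w-\ell_j)_+}{h_j}\Big\},
\]
and we consider only those $j$ for which $\ell_{j+1}\le\log K$. In both parts the weight $a$ is formed from the admissible function $e^w\ge1$. Let $E_0=B_1$, $E_{j+1}=\{T_j=1\}$ and $r_j=\frac34+\frac1{4(j+1)}$. We prove by induction that, for $A$ large,
\begin{equation}\label{ind}
Y_j:=\|T_j\|_{W^{1,m}(B_{r_{j+1}})}\le2^{-j}.
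\end{equation}

Let $j\ge0$ and suppose that \eqref{ind} holds for all smaller indices. Apply Lemma \ref{L1} to $T_0,\dots,T_{j-1}$ with $\rho=r_{j+1}$ and $\delta=r_j-r_{j+1}$. This gives
\begin{equation}\label{meas}
|G\cap E_i|^{\frac1l}+|B_{r_j}\cap E_i|^{\frac1m}\le\gamma(j+1)^6\,2^{-\chi i},\qquad0\le i\le j,
\end{equation}
the case $i=0$ being trivial. Define
\[
(J_+,J_-)=\big((AJ)^{\frac1s},(AJ)^{\frac1t}\big)\ \text{in (I)},\qquad(1,1)\ \text{in (II)},\qquad\big(AN,(AJ)^{\frac1t}\big)\ \text{in (III)}.
\]
In the rest of the induction $\gamma$ is independent of $A$ and $j$. By \eqref{NL}, in all three cases
\begin{equation}\label{bal}
\Lambda J_+J_-\le\gamma A^{1+\frac1t}N^p=\gamma A^{\frac pm}N^p .
\end{equation}

Let $\mathcal I_j$ be the integral of Lemma \ref{L3} for the window between $\ell_j$ and $\ell_{j+1}$. We claim that
\begin{equation}\label{Ij}
\mathcal I_j\le\gamma(j+1)^\gamma J_+2^{-p\chi j}.
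\end{equation}
In (i), the set $\{w<\ell_j\}$ lies in $E_j$, and on it $w$ ranges over an interval of length at most $3AN$. So \eqref{Ij} follows from Lemma \ref{L3}, H\"older's inequality, \eqref{count} and \eqref{meas}.

In (ii), split $\{w<\ell_{j+1}\}$ into the sets $E_i\setminus E_{i+1}$, $0\le i\le j$. On each of them $w$ ranges over an interval of length at most $3AN$. If $e^{\alpha A}\ge4^p$, then on $E_i\setminus E_{i+1}$
\[
\min\{1,e^{\alpha(w-\ell_j)}\}\le2^{-p\chi(j-i-1)}.
\]
By \eqref{count} and \eqref{meas}, each of these $j+1$ sets contributes at most $\gamma(j+1)^\gamma J_+2^{-p\chi j}$ to \eqref{log}. This proves \eqref{Ij}.

The function $T_j$ vanishes on half of $B_{3/4}$, so Poincar\'e's inequality applies. We treat the sets $\{|\nabla w|<N\}$ and $\{|\nabla w|\ge N\}$ separately and use \eqref{hol}, \eqref{count} and \eqref{meas}--\eqref{Ij}:
\[
Y_j\le\frac\gamma{h_j}\Big(N|B_{r_j}\cap E_j|^{\frac1m}+(\Lambda J_-\mathcal I_j)^{\frac1p}\Big)\le\gamma A^{\frac1m-1}(j+1)^\gamma2^{-\chi j}.
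\]
Since $m>1$ and $\chi>1$, we can fix $A$ so that the right-hand side is at most $2^{-j}$ for every $j$. This proves \eqref{ind}. In particular, $|B_{3/4}\cap E_{j+1}|\le2^{-j}$.

In (i), $\ell_j\ge\log k-2AN$ for all $j$. Hence $u+k_0\ge ke^{-2AN}\ge2k_0$ a.e.\ in $B_{3/4}$, which gives the assertion. In (ii), $\ell_{j+1}\le\log(2ke^{2AN})+A(j+1)$, and the assertion follows with $2\theta=A^{-1}\log2$.
\end{proof}

\subsection{De Giorgi type lemma}

\begin{lemma}\label{L5}
Let $\sigma<\frac p{n-1}$, let $u$ be a quasi-minimizer with $0\le u\le K$, and let $\theta>0$. Then, with $\gamma$ depending also on $\theta$,
\[
\sup_{B_{1/2}}u\le\gamma\Lambda^\gamma\|u\|_{L^\theta(B_{3/4})}+\gamma .
\]
\end{lemma}

\begin{proof}
Let $\frac12\le\rho<\rho+\delta\le\frac34$ and suppose that $S:=\sup_{B_{\rho+\delta}}u\ge1$. Put
\[
v=S-u,\qquad k_j=\frac S4(1+2^{-j}),\qquad\rho_j=\rho+2^{-j}\delta,\qquad T_j=\min\Big\{1,\frac{(k_j-v)_+}{k_j-k_{j+1}}\Big\},
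\]
and $Y_j=\|T_j\|_{W^{1,m}(B_{\rho_{j+1}})}$. Choose $G$ by Lemma \ref{L1} for the radii $\rho_{j+1},\rho_j$ and the single function $T_{j-1}$ (no function if $j=0$). Where $|\nabla v|\ge S$ we have $\varPhi(x,|\nabla v|)\ge\varPhi(x,S)|\nabla v|^p/S^p$. Thus \eqref{hol} with the weight $\varPhi(\cdot,S)$, together with \eqref{cac} and \eqref{norm}, gives
\[
Y_j\le\gamma(2^j\Lambda/\delta)^\gamma\Big(|G\cap\{v<k_j\}|^{\frac1l}+|B_{\rho_j}\cap\{v<k_j\}|^{\frac1m}\Big).
\]
Consequently
\[
Y_0\le\gamma(\Lambda/\delta)^\gamma|B_{3/4}\cap\{u>S/2\}|^{\frac1l},\qquad Y_j\le\gamma(2^j\Lambda/\delta)^\gamma Y_{j-1}^\chi\quad(j\ge1).
\]
Suppose that $|B_{3/4}\cap\{u>S/2\}|\le\gamma^{-1}(\delta/\Lambda)^\gamma$ with $\gamma$ large. Then $Y_j\to0$ by fast geometric convergence \cite[Lemma 7.1]{Gi}, so $u\le\frac34S$ in $B_\rho$. Otherwise Chebyshev's inequality bounds $S$. In every case, including $S<1$,
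\[
\sup_{B_\rho}u\le\frac34\sup_{B_{\rho+\delta}}u+\gamma(\Lambda/\delta)^\gamma\|u\|_{L^\theta(B_{3/4})}+1 .
\]
The standard iteration over radii \cite[Lemma 6.1]{Gi} removes the first term on the right.
\end{proof}

\section{Continuity and Harnack inequalities, proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Continuity}

Let $\omega(r)=\osc_{B_r}u$. One of the admissible functions $u-\inf_{B_r}u$ and $\sup_{B_r}u-u$ is at least $\omega(r)/2$ on half of $B_{3r/4}$. Its infimum over $B_{3r/4}$ is at most $\omega(r)-\omega(3r/4)$. Lemma \ref{L4}(i), rescaled and with $K=\lambda(r)/r$, gives
\[
\min\{\omega(r)/2,\lambda(r)\}\,e^{-C\NN(\Lambda(r))}\le\omega(r)-\omega(3r/4)+r .
\]
This is trivially true when the minimum is less than $r$. The integral of the right-hand side against $dr/r$ over $(0,R)$ is at most $\omega(R)\log\frac43+R$. If $\omega(0+)>0$, the minimum is at least $\min\{\omega(0+)/2,1\}\lambda(r)$, and this contradicts \eqref{crit}. Theorem \ref{T1} is proved.

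\subsection{Proof of Theorem \ref{T2}}

Rescale to $B_1$, so that \eqref{norm} holds with $K=k/r$. Put $k_*=2e^{3AN}(\inf_{B_{3/4}}u+1)$. If $k_*>K$, then \eqref{wh} is obvious. Otherwise Lemma \ref{L4}(i) shows that $u<k_*$ on half of $B_{3/4}$, and Lemma \ref{L4}(ii) gives
\[
\int_{B_{3/4}}\min\{u,K\}^\theta dx=\theta\int_0^Kv^{\theta-1}|B_{3/4}\cap\{u>v\}|\,dv\le\gamma\,(k_*e^{2AN})^\theta .
\]
Since $N\asymp\NN(\Lambda)$, this is \eqref{wh}.

For \eqref{h}, apply Lemma \ref{L5} with $K=M/r$ and with $\Lambda_1$ in place of $\Lambda$. Then use $u\le\frac Mk\min\{u,k\}$, in the original variables, and \eqref{wh}. The bound for $\Lambda_1$ follows from $(\varPhi)$. \qed

\section{Explicit solutions, proof of Theorems \ref{T3} and \ref{T4}}

We first prescribe a function $u$ and a divergence-free flux $F$, and then fit the integrand to them. Throughout, $x_0=0$, $g=|\nabla u|$, and constants depend only on $n,p,q,s,t$. The first lemma plays the role of \cite[Lemma 2.1]{Gu} in the linear case.

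\begin{lemma}\label{L6}
Let $\varPhi$ satisfy $(\varPhi)$, and let $u\in W^{1,\varPhi}(B_R)$ with $g>0$ a.e. Let $F$ be locally bounded and divergence free in $B_R\setminus\{0\}$. Suppose that
\[
F\cdot\nabla u\asymp g|F|=\varPhi(x,g),\qquad\lim_{r\to0}\frac1r\int_{B_r}|F|\,dx=0 .
\]
Then $u$ solves an equation \eqref{eq}, which is the Euler equation of a convex integrand. If $F$ is parallel to $\nabla u$, then $u$ is a local minimizer for $\widehat\varPhi(x,v)=\int_0^v\varphi(x,y)dy$. The integrand $\widehat\varPhi$ satisfies $(\varPhi)$, and $\widehat\varPhi\asymp\varPhi$.
\end{lemma}

\begin{proof}
For a test function $\eta$ we have $F\cdot\nabla\eta\in L^1$ by \eqref{young}. Truncating $\eta$, cutting it off near the origin and mollifying, we find $\int F\cdot\nabla\eta\,dx=0$. Put
\[
\mathbf e=\nabla u/g,\qquad\mathbf f=F/(F\cdot\mathbf e),\qquad\mathbf M=I-\mathbf e\otimes\mathbf e+\mathbf f\otimes\mathbf f.
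\]
Then $\mathbf M\xi\cdot\xi\asymp|\xi|^2$, $\mathbf M\mathbf e=\mathbf f$ and $\mathbf M\mathbf e\cdot\mathbf e=1$. Let $\mathbf A$ be the $\xi$-gradient of the convex function $\frac{F\cdot\mathbf e}{|F|}\widehat\varPhi(x,\sqrt{\mathbf M\xi\cdot\xi})$. It satisfies the bounds in \eqref{eq}, and $\mathbf A(x,\nabla u)=F$. In the parallel case $\mathbf M=I$ and $F\cdot\mathbf e=|F|$. The properties of $\widehat\varPhi$ follow from $\widehat\varPhi(x,v)=\int_0^1\varPhi(x,yv)\frac{dy}y$.
\end{proof}

Put $\varepsilon=(q-p)/4$. Let $H(v)>0$ be non-decreasing, with $v^{-\varepsilon}H(v)$ non-increasing, and set $D(v,v')=\exp|\log H(v)-\log H(v')|$. Given a function $a(x)>0$, define
\begin{equation}\label{med}
\varPhi(x,v)=v^p\med\big\{H(v),\ aH(g),\ aH(g)(v/g)^{q-p}\big\},
\end{equation}
where $\med$ is the middle one of three numbers.

\begin{lemma}\label{L7}
The integrand \eqref{med} satisfies $(\varPhi)$ and $\varPhi(x,g)=ag^pH(g)$. Moreover,
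\begin{equation}\label{medb}
\min\{1,aD(v,g)\}\le\frac{\varPhi(x,v)}{v^pH(v)}\le\max\Big\{1,\frac{a\min\{1,v/g\}^{2\varepsilon}}{D(v,g)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The median is monotone and positively homogeneous, which gives $(\varPhi)$. The value at $v=g$ is immediate. Write $D=D(v,g)$, so that $D\le\max\{v/g,g/v\}^\varepsilon$. The ratio in \eqref{medb} equals
\[
\med\{1,aD,aD(v/g)^{4\varepsilon}\}\ \text{ if }v\le g,\qquad\med\{1,a/D,(a/D)(v/g)^{4\varepsilon}\}\ \text{ if }v\ge g .
\]
The median lies between the minimum and the maximum of any two entries, and \eqref{medb} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $N$ be large and $J=N/\log N$. Put $\delta=1/\log N$ if $p<q$, and $\delta=0$ if $p=q$. Let $\bar p=p+\delta$ and $H(v)=v^\delta$. Let $y(x_2)$ be the periodic function that equals $N$ on an interval of length $1/N$ and then equals $1/N$ on an interval of length $b/N$, where
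\[
b=\frac{\bar p-1-N^{-2}}{1-(\bar p-1)N^{-2}}\asymp1 .
\]
With this choice $1/y-(\bar p-1)y$ has mean zero. Hence $Y=\exp\int_0^{x_2}y$ and $Z=\exp\int_0^{x_2}1/y$ satisfy
\[
Z\asymp Y^{\bar p-1},\qquad\log Y=\nu Nx_2+O(1),\quad\text{where }\nu\asymp1 .
\]
For a constant $S>0$ define in $B_1$
\[
u=Se^{x_1}Y,\qquad F=S^{\bar p-1}e^{-x_1}Z\,(y^{-1}e_1+e_2).
\]
Then $\Div F=0$, and $F$ is a positive multiple of $\nabla u=u(e_1+ye_2)$. The function $a=|F|/g^{\bar p-1}$ satisfies $a\asymp N^{1-p}$ where $y=N$, and $a\asymp N$ where $y=1/N$. Define $\varPhi$ by \eqref{med}. By Lemma \ref{L6}, $u$ is a local minimizer for $\widehat\varPhi$. Also $\sup_{B_{1/2}}u\ge e^{N/\gamma}\inf_{B_{1/2}}u$.

If $p=q$, then $\varPhi=av^p$ and $\Lambda_\varPhi\le\gamma N^p$. If $p<q$, then $N^\delta=e$, so for every $v$ there is $\xi\in\mathbb R$ with $D(v,g)\asymp e^{\nu J|x_2-\xi|}$. By \eqref{medb},
\[
\Lambda_\varPhi(1,v)\le\gamma\,(1+NJ^{-\frac1s})(1+N^{p-1}J^{-\frac1t})\le\gamma N^pJ^{-\sigma}.
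\]
In either case we can choose $N\asymp\NN(\Lambda)$ so that $\Lambda_{\widehat\varPhi}(1,v)\le\Lambda$ for all $v$. For large $S$ we have $u\ge1$ and, if $p<q$, $\varPhi(x,1)=1$ by \eqref{medb}. Finally replace $u$ by $ru(x/r)$ with $r$ small. \qed

\subsection{Proof of Theorem \ref{T3}(a)}

As in Guerra's linear example \cite{Gu}, the radial derivative of $u$ near the axis will be exponentially small. Here this is achieved by thin, slightly tilted layers of alternately high and low conductivity.

We may assume that $q<n$. Let $\tau=\log\frac1{|x|}$, and let $\vartheta$ be the angle between $x$ and $e_n$. We work in $\vartheta\le\pi/2$, and extend $u$ oddly and $\varPhi$ evenly across $\{x_n=0\}$. The radius $R$ is small, depending on $\lambda$ and $\Lambda$, so $\tau$ is as large as we need.

\medskip\noindent\emph{Step 1: the parameters.}
Let $N_0$ be a large constant, with $1/\log N_0\le\varepsilon$. Regard $\log\frac1\lambda$ and $N=N_0+\NN(\Lambda)$ as non-decreasing functions of $\tau\ge\tau_*\ge1$, continued as constants for $\tau\le\tau_*$. Replace each of these two functions $f$ by
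\[
\inf_{\tau_*\le\xi\le\tau}\{f(\xi)+2\log(\tau/\xi)\}.
\]
This increases $\lambda$, decreases $N$, keeps $N\ge N_0$, and gives
\begin{equation}\label{slow}
0\le-\tau\lambda'/\lambda\le2,\qquad0\le\tau N'\le2 .
\end{equation}
Put $\beta=\lambda e^{-N}$, and let $\beta_0$ be the same expression before the replacement. Then
\[
\beta(\tau)\le\sup_{\tau_*\le\xi\le\tau}\beta_0(\xi)\frac{\xi^2}{\tau^2}\le\frac2{\tau^2}\int_0^\tau\beta_0(\xi)\,\xi\,d\xi .
\]
By Fubini's theorem $\beta$ is still integrable at infinity. Thus $U(\tau):=-\int_\tau^\infty\beta$ tends to zero, and so does $\beta$. Put $J=N/\log N$. As in \eqref{NL}, it suffices to obtain, for $v\le\lambda(r)/r$,
\begin{equation}\label{goal}
\Lambda_\varPhi(r,v)\le\gamma N^pJ^{-\sigma}\ \text{ in (I)},\qquad\Lambda_\varPhi(r,v)\le\gamma N^{p-1}J^{-1/t}\ \text{ in (III)},
\end{equation}
with $N$ and $J$ evaluated at $\log\frac1r$.

Set $\kappa=\varepsilon/q$ and define $H(v)$ and $z(\tau,\vartheta)$ by
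\[
H(v)=\exp\int_0^{\log v}\frac{d\xi}{\log N(\xi)},\qquad e^z=\lambda\,\big(e^{\kappa y}-1+\lambda^\kappa\big)^{-1/\kappa},\quad y=2N(1-\vartheta)_+ .
\]
Further, put
\[
h_0=\beta+e^z,\qquad P=1+\frac{h_0}\lambda,\qquad X=1+\frac{z_\vartheta e^z}{h_0},\qquad W(\tau,h)=e^{-(n-p)\tau}h^pH(e^\tau h)\Big(1+\frac h\lambda\Big)^\varepsilon .
\]
We have $z\le0$, and $z=0$ for $\vartheta\ge1$. For $\vartheta<1$,
\[
z_\vartheta=2N\big[1+(1-\lambda^\kappa)(e^z/\lambda)^\kappa\big],\qquad
z_\tau=\frac{\lambda'}\lambda(1-e^{\kappa z})-\frac{N'}N\,\frac{ye^{\kappa y}}{e^{\kappa y}-1+\lambda^\kappa}.
\]
The last fraction is at most $y+1/\kappa$. For $\vartheta\le\frac14$ we also have $e^z\le\gamma\beta e^{-N/2}$. Hence, if $N_0$ is large,
\begin{equation}\label{z}
2N\le z_\vartheta\le4NP^\kappa\ \ (\vartheta<1),\qquad|z_\tau|\le\gamma/\tau,\qquad z_\vartheta e^z\le\beta\ \ (\vartheta\le\tfrac14).
\end{equation}
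Since $\varepsilon<(n-p)/4$, the partial derivatives of $W$ satisfy
\begin{equation}\label{W}
\frac{n-p}2\le-\frac{W_\tau}W\le n-p,\qquad p\le\frac{hW_h}W\le q .
\end{equation}

\medskip\noindent\emph{Step 2: the integrand.}
Let $\varPhi$ be given by \eqref{med}. We call a point
\begin{align*}
&\text{\emph{conducting} if}&&g\asymp e^\tau h_0,&&a\asymp XP^\varepsilon,\\
&\text{\emph{insulating} if}&&g\asymp e^\tau h_0X,&&aH(g)\asymp X^{1-p}P^\varepsilon H(e^\tau h_0).
\end{align*}
We claim that $(\varPhi_0)$ and the first bound in \eqref{goal} hold if almost every point is of one of these two kinds. If almost every point is insulating, the second bound holds.

Let $v\le e^\tau\lambda$, $D=D(v,e^\tau h_0)$ and $Y=Ne^zh_0^{-1}\one_{\{\vartheta<1\}}\le N$. At points of both kinds,
\[
X\le\gamma(1+Y)P^\kappa,\qquad\min\{1,v/g\}\le\gamma/P,\qquad D(g,e^\tau h_0)\le\gamma P^{\kappa\varepsilon}.
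\]
For the last inequality, note that $e^\tau h_0\ge e^{\tau/2}$ and $N(\tau/2)\ge N(\tau)-2$ by \eqref{slow}. Above the level $e^{\tau/2}$, the logarithmic slope of $H$ is therefore at most $\min\{\varepsilon,2/\log N\}$. Since $\kappa\le\varepsilon$ and $\kappa(p-1+2\varepsilon)\le\varepsilon$, the total power of $P$ arising from \eqref{medb} has the favourable sign in each bound. We obtain
\begin{equation}\label{types}
\begin{aligned}
\gamma^{-1}&\le\frac{\varPhi(x,v)}{v^pH(v)}\le\gamma\Big(1+\frac YD\Big)&&\text{at conducting points},\\
\gamma^{-1}&\le\frac{v^pH(v)}{\varPhi(x,v)}\le\gamma\Big(1+\frac{Y^{p-1}}D\Big)&&\text{at insulating points}.
\end{aligned}
\end{equation}

Now fix $r=e^{-\tau_0}$ and $v\le\lambda(r)/r$. By \eqref{slow}, $v\le e^\tau\lambda$ for all $\tau\ge\tau_0$. If $\tau\ge4\tau_0$, then $v\le e^{\tau/4}$ and
\[
D\ge\exp\frac\tau{4\log N}\ge N^p,
\]
so that $\varPhi(x,v)\asymp v^pH(v)$. The same argument with $v=1$ gives $(\varPhi_0)$.

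If $\tau_0\le\tau\le4\tau_0$, then $N(\tau)\asymp N(\tau_0)$. By \eqref{z}, $d\vartheta\le dz/(2N)$. For $\log\beta<z<0$ we have $D\asymp D(v,e^{\tau+z})$ and $\partial_z\log H(e^{\tau+z})\ge1/\log N$. Thus, for fixed exponents $i,j>0$,
\[
\int_0^1Y^iD^{-j}d\vartheta\le N^{i-1}\Big(\int_{-\infty}^{\log\beta}(e^z/\beta)^idz+\int_{\log\beta}^0D^{-j}dz\Big)\le\gamma\,\frac{N^i}J .
\]
Use this with $(i,j)=(s,s)$ and $(i,j)=((p-1)t,t)$; for an infinite exponent use $Y\le N$. By \eqref{types},
\[
\Lambda_\varPhi(r,v)\le\gamma\,(NJ^{-1/s})(N^{p-1}J^{-1/t}).
\]
The first bracket is absent if all points are insulating. This proves the claim.

\medskip\noindent\emph{Step 3: the solution in case} (I).
Let $\zeta(\vartheta)$ equal $1$ on $[0,1]$ and decrease linearly to $0$ at $\pi/2$. Let $\Theta(\vartheta)=\int_0^\vartheta\sin^{n-2}$, so that $\Theta/\Theta'\asymp\vartheta$. For a small constant $\mu>0$ put
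\[
\omega=\dist(z-\mu\tau,2\mathbb Z),\qquad h=\beta+e^{z-\omega}\asymp h_0,
\]
\[
u=\zeta(\vartheta)\,(U+e^{z+\omega}-3),\qquad\psi=\Theta(\vartheta)\frac{W(\tau,h)}h,\qquad F=\frac{e^{(n-1)\tau}}{\Theta'(\vartheta)}\,(\psi_\vartheta e_\tau-\psi_\tau e_\vartheta).
\]
Here $e_\tau=-x/|x|$ and $e_\vartheta$ are the unit coordinate vectors. Extend $F$ across $\{x_n=0\}$ with $F_n$ even and the other components odd. Since $\psi$ is locally Lipschitz and vanishes on the axis, $F$ is divergence free off the origin. We have
\[
\nabla u=e^\tau(u_\tau e_\tau+u_\vartheta e_\vartheta),\qquad F=(e^\tau h)^{p-1}H(e^\tau h)\Big(1+\frac h\lambda\Big)^\varepsilon(f_1e_\tau+f_2e_\vartheta),
\]
where
\[
f_1=1+\frac\Theta{\Theta'}\Big(\frac{hW_h}W-1\Big)\frac{h_\vartheta}h,\qquad f_2=-\frac\Theta{\Theta'}\Big[\frac{W_\tau}W+\Big(\frac{hW_h}W-1\Big)\frac{h_\tau}h\Big].
\]
For large $\tau$ we have $|z_\tau|\le\mu/2$ and $|h_\tau|\le2\mu h$. By \eqref{W}, $f_2\asymp\vartheta$ uniformly for small $\mu$. Up to a null set there are three regions.

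If $\vartheta<1$ and $z+\omega-\mu\tau$ is locally constant, then
\[
u_\vartheta=0,\qquad u_\tau=\beta+\mu e^{z+\omega}\asymp h_0,\qquad h_\vartheta=2z_\vartheta e^{z-\omega}.
\]
By \eqref{z}, $f_1\asymp1+\vartheta(X-1)\asymp X$.

If $\vartheta<1$ and $z-\omega-\mu\tau$ is locally constant, then
\[
f_1=1,\qquad u_\vartheta=2z_\vartheta e^{z+\omega},\qquad|u_\tau-\beta|\le2\mu e^{z+\omega}.
\]
For small $\mu$ the last error is absorbed by $f_2u_\vartheta$ when $\vartheta\ge\frac14$. When $\vartheta\le\frac14$ it is absorbed by $\beta$, thanks to \eqref{z}. Hence $u_\tau+f_2u_\vartheta\asymp|u_\tau|+|u_\vartheta|\asymp h_0X$.

If $\vartheta>1$, then $X=f_1=1$, $h_0\asymp u_\vartheta\asymp1$ and $|u_\tau|\le\beta+e\mu$. So $u_\tau+f_2u_\vartheta\asymp1$ for small $\mu$.

In all three regions $F\cdot\nabla u\asymp g|F|$. Define $a$ by $|F|=ag^{p-1}H(g)$, and $\varPhi$ by \eqref{med}. Points of the first region are conducting and the others are insulating, so Step 2 applies.

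By \eqref{slow}, $g\le\tau^\gamma e^\tau$ and $|F|\le\tau^\gamma e^{(p-1+\varepsilon)\tau}$. Since $p+\varepsilon<n$, the hypotheses of Lemma \ref{L6} hold, and $u$ is a bounded solution. It is at most $e-3<0$ in the cone $\vartheta<1$ and at least $3-e$ in the opposite cone. So it is discontinuous at the origin.

\medskip\noindent\emph{Step 4: the function in case} (III).
Put
\[
u=\zeta(\vartheta)\big(U+(e^z-\beta)_+-3\big).
\]
This function is bounded and discontinuous at the origin. Where $e^z>\beta$ we have $g\asymp e^\tau h_0X$. There we define $\varPhi$ by \eqref{med}, choosing $a$ so that every point is insulating. On the remaining set, which contains the cone $\vartheta\le\frac14$, we put
\[
\varPhi(x,v)=e^{n\tau}W(\tau,e^{-\tau}v).
\]
This satisfies $(\varPhi)$ and is comparable to $v^pH(v)$ for $v\le e^\tau\lambda$. So Step 2 still gives $(\varPhi_0)$ and the second bound in \eqref{goal}.

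By symmetry it remains to check \eqref{dg} for $(u-k)_-$. Let $\eta(\tau)=(k+3-U(\tau))_+$. This function is convex and non-increasing, and $(u-k)_-=\eta$ in the cone $\vartheta\le\frac14$. The density $e^{-n\tau}\varPhi(x,g)$ equals $W(\tau,\beta)$ where $e^z\le\beta$. It is comparable to $z_\vartheta W(\tau,e^z)$ in the rest of $\{\vartheta<1\}$, and to $W(\tau,1)$ for $1<\vartheta<\pi/2$.

On the sphere with parameter $\tau$, the set $\{u<k\}$ is empty if $\eta=0$. It lies in $\{\vartheta<1,\ e^z<\eta+\beta\}$ if $0<\eta<\frac12$. If $\eta\ge\frac12$, we use the whole sphere. Changing the variable from $\vartheta$ to $z$, we see that the integral of the density over this set is always at most $\gamma W(\tau,\eta+\beta)\one_{\{\eta>0\}}$.

Write $\rho=e^{-\tau_1}$, $r=e^{-\tau_0}$, $\bar\eta=\eta(\tau_1)$ and $\bar\beta=\beta(\tau_1)$. We may assume that $\bar\eta>0$. Put $d=\min\{1,\bar\eta/\bar\beta\}$. If $d<1$, then $\eta=0$ for $\tau\ge\tau_1+2d$, by \eqref{slow}. Using \eqref{W}, we conclude that the left-hand side of \eqref{dg} is at most
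\[
\gamma\,d\,W(\tau_1,\bar\eta+\bar\beta).
\]
Let $\Delta=\min\{1,\tau_1-\tau_0\}$, so that $r-\rho\le\Delta r$. For $\tau_0<\tau<\tau_0+d/2$, convexity gives
\[
\eta(\tau)\ge\bar\eta+\bar\beta(\Delta-d/2)\ge\tfrac12\Delta(\bar\eta+\bar\beta).
\]
Restricting to the cone $\vartheta\le\frac14$, we find that the integral on the right of \eqref{dg} is at least
\[
\gamma^{-1}\int_{\tau_0}^{\tau_0+d/2}W\Big(\tau,\frac{e^{-\tau}\eta}{r-\rho}\Big)d\tau\ge\gamma^{-1}d\,W(\tau_1,\bar\eta+\bar\beta).
\]
Hence $u\in DG_\varPhi(B_R)$. \qed

\subsection{Proof of Theorem \ref{T3}(b)}

Examples concentrated near a line are used in \cite{FSS,BS2,AAKT} to produce unbounded solutions or sub-solutions. Those of \cite{AAKT} consist of conducting cylinders in insulating sheaths. We use one such wire, tapered to a cusp.

Put $d=n-1$. Then $d\ge2$, because $\sigma<p$. Increasing $s$ and $t$ only increases $\Lambda_\varPhi$, so we may assume that $\sigma=p/d$. Write $x=(x',y)$ and $\varrho=|x'|$. For small $y>0$ let
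\[
\epsilon=\exp(-y^{1-p}),\qquad f=\epsilon^{d-p}(\epsilon/y)^{d/t}=\epsilon^{d(1-1/s)}y^{-d/t},\qquad P=\int_0^yf .
\]
Then $\epsilon'/\epsilon\asymp f'/f\asymp y^{-p}$ and $P\asymp y^pf$. Both $\epsilon$ and $f$ decay faster than any power of $y$. Put
\[
Q=(f\varrho^{1-d})^{\frac1{p-1}},\qquad V=\mu\int_\varrho^1Q\,d\varrho,\qquad\zeta=\min\{1,(2-\varrho/\epsilon)_+\}.
\]
For $\varrho\ge\epsilon$ we have $Q\le1/\epsilon$. The integral $\int_\epsilon^1Q\,d\varrho$ is at most $\gamma$ if $p<d$, and at most $f^{1/(p-1)}\log\frac1\epsilon$ if $p\ge d$. So we can fix $\mu>0$ such that $V\le\frac12$ for $\varrho\ge\epsilon$. Splitting the integral defining $V$ at $y^{p+1}$ gives
\[
|V_y|\le\gamma y^{-p}V\le\gamma yQ+o(1)\qquad\text{as }y\to0 .
\]
For $y>0$ define
\[
u=y+\zeta+(1-\zeta)V,\qquad\psi=P\min\{1,\varrho/\epsilon\}^d+\tfrac1d\big(\varrho^d-(2\epsilon)^d\big)_+ .
\]
For $y\le0$ let $u=y$ and $\psi=\varrho^d/d$. Off the origin, $u$ is locally Lipschitz, and $F=\varrho^{1-d}(\psi_\varrho e_n-\psi_ye_\varrho)$ is locally bounded and divergence free. Put $a=|F|/g^{p-1}$. For $y\le0$ we have $F=\nabla u=e_n$. For $y>0$, differentiation gives
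\[
\begin{array}{llll}
\varrho<\epsilon:&\nabla u=e_n,&F=dP\epsilon^{-d}(e_n+o(1)),&a\asymp(\epsilon/y)^{-d/s};\\[3pt]
\epsilon<\varrho<2\epsilon:&-u_\varrho\asymp1/\epsilon,\ \ u_y=O(y^{-p}),&F=-f\varrho^{1-d}e_\varrho,&a\asymp(\epsilon/y)^{d/t};\\[3pt]
\varrho>2\epsilon:&\nabla u=e_n-\mu Qe_\varrho+o(1+Q),&F=e_n-Q^{p-1}e_\varrho+o(1),&a\asymp1 .
\end{array}
\]
Thus $F\cdot\nabla u\asymp g|F|$ in a small ball $B_R$.

The cross-section $\{\varrho<2\epsilon\}$ has measure $\gamma\epsilon^d$. Hence the $L^s$ mean of $a$ and the $L^t$ mean of $1/a$ over $B_r$ are bounded uniformly in $r<R$. The table also gives $\int_{B_r}|F|\le\gamma r^n$. Since $\int_\epsilon^1Q^p\varrho^{d-1}d\varrho=f\int_\epsilon^1Q\,d\varrho$, the integrals of $g$ and of $g|F|$ over the cross-sections are bounded. By Lemma \ref{L6}, $u$ is a bounded solution for $\varPhi=av^p$. Finally, $u\ge1$ for $\varrho<\epsilon$, while $u\le0$ for $y\le0$. \qed

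\begin{remark}\label{R}
The factor $\Lambda_1^C$ cannot be removed from \eqref{h}. Let $p<d=n-1$ and $\alpha=\frac{d-p}{p-1}$, and let $\epsilon$ be a small constant. Put $b(\varrho)=\varrho/d$ for $\varrho<\epsilon$ and $b(\varrho)=\alpha/\varrho$ for $\varrho>\epsilon$. Define
\[
u=\exp\Big(x_n-\int_0^\varrho b\Big),\qquad F=\epsilon^{d-p}\varrho^{1-d}\exp\Big(x_n+\int_\epsilon^\varrho\frac1b\Big)\,(b^{-1}e_n-e_\varrho).
\]
The field $F$ is divergence free and parallel to $\nabla u$. In $B_1$ we have $|F|\asymp g^{p-1}$ for $\varrho>\epsilon$, while $g\asymp1$ and $|F|\asymp\epsilon^{-p}$ for $\varrho<\epsilon$. Put $k=\epsilon^{p/(q-p)}$ and let $r\le\min\{k,\epsilon^\alpha\}$. By Lemma \ref{L6}, $u(x/r)$ is a local minimizer in $B_r$ for an integrand comparable to
\[
v^p+(r/k)^{q-p}v^q\one_{\{\varrho<\epsilon r\}}.
\]
Here $(\varPhi_0)$ holds and $M\asymp\Lambda\asymp1$. But $\sup u/(\inf u+r)\asymp k^{-\alpha(q-p)/p}$ on $B_{r/2}$, which is not $O(1/k)$ when $\alpha(q-p)>p$.
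\end{remark}

\end{document}
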